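\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\hE}{\hat{\mathcal{E}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{K}}
\newcommand{\ds}{d_{\mathrm{sum}}}

\begin{document}
\title{MIMO Multiway Relaying with Pairwise Data Exchange: Degrees of Freedom Beyond the Piecewise Linear Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the degrees of freedom (DoF) of the multiway relay channel in which $K\ge5$ users with $M$ antennas each exchange private messages through an $N$-antenna relay. The DoF capacity is known to meet a piecewise linear outer bound for $\frac NM\le2+\frac4{K(K-1)}$ and for $\frac NM\ge K-2$. We derive new outer bounds and matching schemes on two further intervals of $\frac NM$, each of length $(1-o(1))/K$, which reach $2+\frac1{K-2}$ and $K-2-\frac1{K-2}$. The new bounds hold for all antenna numbers with these ratios. They are attained under an explicit condition on $(M,N)$, and in every case after $M$ and $N$ are scaled by a common factor. On these intervals the earlier bound is not tight, and the DoF capacity is not piecewise linear. For all other open ratios we achieve at least $\frac{14}{15}\cdot\frac{2K-2}{2K-1}$ of the DoF capacity.
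\end{abstract}

\begin{IEEEkeywords}
MIMO, multiway relay channel, Y channel, signal alignment, Brascamp--Lieb inequality.
\end{IEEEkeywords}

\section{Introduction}

In a multiple-input multiple-output (MIMO) multiway relay channel (mRC) with pairwise data exchange, also called the MIMO Y channel, every user has a private message for every other user, and all traffic crosses one relay. The relay needs only one combination of the two messages of a pair. The difficulty is to deliver these combinations without spending relay dimensions on anything else.

The three-user case was settled in \cite{Lee,Chaaban}, and clustered networks were treated in \cite{Tian}. Wang and Yuan \cite{WY} found the DoF capacity for $\frac MN\le\frac{K-1}{K(K-2)}$ and $\frac MN\ge\frac12+\frac1{K(K-1)}$, and gave an achievable DoF in between. C.~Wang \cite{Wang} solved $K=4$, with achievability up to a common scaling of the antenna numbers. The closest work is that of Liu and Tao \cite{LT}. They proved a piecewise linear outer bound for every $K$ and attained it for $\frac NM\le2+\frac4{K(K-1)}$ and $\frac NM\ge K-2$. For $N>2M$, their achievable DoF tends to $\max(N,4M)$ as $K\to\infty$.

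This paper makes the following contributions for $K\ge5$.
\begin{itemize}
\item We determine the DoF capacity on intervals at both ends of the open range (Theorem~\ref{main}). Their lengths are of order $1/K$, whereas the known range extends only $O(1/K^2)$ beyond $\frac NM=2$.
\item On these intervals the DoF capacity lies strictly below the bound of \cite{LT}, and it contains two hyperbolic arcs.
\item We give a scheme for the whole open range whose DoF is within a factor $\frac{14}{15}\cdot\frac{2K-2}{2K-1}$ of optimal (Theorem~\ref{general}).
\end{itemize}

Our converse refines the genie argument of \cite{Wang,LT} and combines it with the Brascamp--Lieb inequality. Our schemes use polynomial signals as in \cite{CJ,Motahari,NW}, and let the users also transmit derivatives of these signals with respect to the channel coefficients. The arcs are analogous to the decomposition bound of the MIMO interference channel \cite{WSJ}. The slot structure in Section~V is modeled on blind interference alignment \cite{GWJ}.

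Section II gives the model and Section III recalls the known bound. Sections IV and V prove the two theorems, and Section VI concludes. Auxiliary results are in the appendices.

\emph{Notation}: $[n]=\{1,\dots,n\}$, $C=\binom K2$, and $[A;B]$ stacks $A$ above $B$. The integer part $\lfloor\cdot\rfloor$ acts on real and imaginary parts entrywise. ``Generic'' means outside a proper algebraic subset.

\section{System Model}

\subsection{Channel Model}
We use the full-duplex model of \cite{WY}. The relay and user $k$ receive
\[
Y=\sum_{k=1}^K H_kX_k+Z,\qquad Y_k=G_kX_R+Z_k,
\]
where $H_k\in\CC^{N\times M}$, $G_k\in\CC^{M\times N}$, the noises are standard Gaussian, and every node has power $\mathrm{SNR}$. The channel is constant and known to all nodes. All results hold for almost every $(H_k)$ and almost every $(G_k)$.

User $k$ encodes its messages $W_k=(W_{kj})_{j\ne k}$, where $W_{kj}$ is intended for user $j$. It decodes from $Y_k$ and $W_k$. The \emph{DoF capacity} $\ds$ is the supremum of the achievable values of $\lim(\text{sum rate})/\log\mathrm{SNR}$.

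\subsection{Signaling Scheme}
After an invertible transformation at each user, we may assume $H_k=[I_M;A_k]$. Regard the entries of the $A_k$ as indeterminates, and let $\FF$ be the field of rational functions in them over $\mathbb Q$.

A \emph{formal scheme} has $D$ symbols with values in $\FF$ and $T$ slots. Each symbol belongs to a pair of users, and each of the two holds its own copy, which carries data for the other. User $k$ computes $X_k\in\FF^{M\times T}$ from its copies by linear differential operators with coefficients in $\FF$. The scheme is \emph{decodable} if $\sum_kH_kX_k=0$ forces the two copies of every symbol to be equal.

\begin{lemma}\label{transfer}
A decodable formal scheme implies $\ds\ge2D/T$.
\end{lemma}

The proof, which covers both the uplink and the downlink, is in Appendix~B.

\section{A DoF Outer Bound}
The bound of \cite[Theorem 1]{LT} gives, for every integer $2\le t\le K-2$,
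\begin{equation}\label{LTbound}
\ds\le\frac{4C\max(N,tM)}{2C+t(t-1)}.
\end{equation}
We use it for comparison, and in Section V.

\section{MIMO mRC with $\frac NM$ Near $2$ or $K-2$}

\subsection{Preliminaries}
Both ends of the range lead to the same geometry. Let $e\ge0$, $m=2M+e$ and $g=M-(K-2)e\ge0$. We consider $K$ subspaces $\E_i$ of dimension $M$ in an $m$-dimensional space.
\begin{itemize}
\item \textbf{Case (a):} $N=2M+e$, and $\E_i$ is the column space of $H_i$.
\item \textbf{Case (b):} $N=(K-2)M-e$. Let the columns of $\Xi=[\Xi_1;\dots;\Xi_K]$ be a basis of the nullspace of $H=[H_1,\dots,H_K]$. Then $\E_i$ is the row space of the $M\times m$ block $\Xi_i$.
\end{itemize}
In both cases a generic channel gives a generic tuple $(\E_i)$, up to a change of basis. Put
\[
\A_{ij}=(\E_i+\E_j)^\perp,\qquad \hE_i=\bigcap_{j\ne i}(\E_i+\E_j),\qquad \G_i=\hE_i/\E_i .
\]
Call the tuple \emph{regular} if $\E_i\cap\E_j=0$ and $\dim\hE_i=M+g$ for all $i\ne j$.

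\begin{lemma}\label{geometry}
A generic tuple is regular, and its $C$ annihilators $\A_{ij}$ are generic $e$-dimensional subspaces.
\end{lemma}
\begin{proof}
Start from generic $\A_{ij}$ and let $\hE_i=\bigcap_j\A_{ij}^\perp$. Then $\dim\hE_i=m-(K-1)e=M+g$ and $\dim(\hE_i\cap\hE_j)=m-(2K-3)e=2g$. Choose generic subspaces $\E_i\subset\hE_i$ of codimension $g$. They meet pairwise in $0$, so $\E_i+\E_j=\A_{ij}^\perp$. Thus regular tuples exist, and they realize all generic $(\A_{ij})$. Regularity is an open condition.
\end{proof}

For a regular tuple, $\hE_i=\E_i\oplus(\E_j\cap\hE_i)$ for each $j\ne i$. This gives isomorphisms $\iota_{ij}:\G_i\to\E_j\cap\hE_i$, and
\begin{equation}\label{Dij}
\hE_i\cap\hE_j=\iota_{ij}\G_i\oplus\iota_{ji}\G_j .
\end{equation}
For a subspace $\Lambda\subset\CC^{[K]\setminus i}$, let $\iota_i(\Lambda)$ be the span of the vectors $\sum_j\lambda_j\iota_{ij}\psi$ with $\lambda\in\Lambda$ and $\psi\in\G_i$. Call $\Lambda$ \emph{balanced} if $\sum_j\lambda_j=0$ on $\Lambda$. In that case $\iota_i(\Lambda)\subset\E_i$.

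The schemes for Cases (a) and (b) rely on the following two properties, respectively.
\begin{enumerate}
\item[(Pa)] $\dim\sum_i\iota_i(\Lambda_i)\ge\frac m{2C}\sum_i\dim\Lambda_i$ for all $\Lambda_1,\dots,\Lambda_K$.
\item[(Pb)] $\dim\big(\iota_i(\Lambda)+\sum_{j\in J}\iota_{ji}\G_j\big)\ge\frac M{2K-3}(\dim\Lambda+|J|)$ for all $i$, all balanced $\Lambda$, and all $J\subset[K]\setminus i$.
\end{enumerate}

\subsection{Main Result}
Let $\epsilon=e/M$, and define
\[
\epsilon_0=1-\sqrt{1-\tfrac4{C-1}},\quad
\epsilon_a=\frac{2C-2}{2C(K-2)+1},\quad
\epsilon_b=\frac2{2K-3}.
\]
Note that $\epsilon_0\sim4/K^2$, while $\epsilon_a$ and $\epsilon_b$ are asymptotic to $1/K$.

\begin{theorem}\label{main}
Let $K\ge5$. For $N=2M+e$, put
\[
d^*=\begin{cases}
4M,&\frac2C\le\epsilon\le\frac2{C-1},\\[2pt]
\dfrac{2K(K-1)MN}{K(K-1)M+N},&\epsilon_0\le\epsilon\le\epsilon_a,\\[8pt]
\dfrac{2K(2K-3)M}{K^2-2K+2},&\epsilon_a\le\epsilon\le\frac1{K-2}.
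\end{cases}
\]
For $N=(K-2)M-e$, put
\[
d^*=\begin{cases}
\dfrac{2K(K-1)MN}{KM+(2K-3)N},&\epsilon_0\le\epsilon\le\epsilon_b,\\[8pt]
\dfrac{KN}{K-2},&\epsilon_b\le\epsilon\le\frac1{K-2}.
\end{cases}
\]
Then $\ds\le d^*$ for all $(M,N)$ in these ranges. Equality holds
\begin{enumerate}
\item[(i)] on the two arcs that start at $\epsilon_0$, whenever $M\ge(K+2)e+2$;
\item[(ii)] at every point of either arc other than its right endpoint, once $M$ exceeds a threshold depending on $K$ and $\epsilon$;
\item[(iii)] throughout all five ranges, after $M$ and $N$ are multiplied by a suitable positive integer.
\end{enumerate}
\end{theorem}

Except at $\frac NM=2+\frac2C$, the value $d^*$ is strictly smaller than \eqref{LTbound}. For example, take $(M,N,K)=(12,25,8)$. The results of \cite{LT} give $48\le\ds\le\frac{1400}{29}$, and part (i) gives $\ds=\frac{33600}{697}$.

\subsection{Proof of the Outer Bound}
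Fix a sequence of reliable codes of length $n$. We divide all entropies by $n\log\mathrm{SNR}$ and omit terms that vanish as $n\to\infty$ and then $\mathrm{SNR}\to\infty$. We also average every inequality over the $K!$ labelings of the users. Each message then has entropy $d$, where $2Cd$ is the total DoF of the codes. A variable is \emph{determined} by others if its conditional entropy vanishes on this scale.

We use three facts.
\begin{itemize}
\item By Fano's inequality, $(Y,W_k)$ determines all messages sent to user $k$.
\item $\lfloor X_k\rfloor$ determines $W_k$. Indeed, $W_k$ is determined by $Y$ and the other users' messages, and it is independent of those messages. Given them and $\lfloor X_k\rfloor$, the signal $Y$ carries only $O(n)$ bits about $W_k$.
\item Suppose a linear function of the inputs is a fixed linear combination of other such functions and of $\sum_kH_kX_k$. Then its integer part is determined by their integer parts and $Y$. The integer part of a linear function of rank $r$ has entropy at most $r$.
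\end{itemize}

Let $W_S=(W_k)_{k\in S}$, and let $W$ be the collection of all messages. Revealing the users of $S$ one at a time, and using $I(W;Y)\le N$, gives
\begin{equation}\label{chain}
H(W_S|Y)\le\Big(C-\tbinom{K-|S|}2\Big)d,\qquad H(W|Y)\ge2Cd-N .
\end{equation}

\subsubsection{Case (a)}
Put $\eta=N-(C+1)d$, so that $H(W|Y)\ge(C-1)d-\eta$. Define
\[
V_2=\big(Y,(W_{2j})_{j\ge3}\big),\qquad V=\big(V_2,(W_{1j})_{j\ge3}\big).
\]
Let $y_2=H(W_2|V_2)$ and $y=H(W_1,W_2|V)$. Both are at most $d$, because $(W_1,Y)$ determines $W_{21}$. For $\{k,l\}\ne\{1,2\}$, let $\pi_{kl}:\CC^N\to\CC^e$ have nullspace $\E_k+\E_l$, and put
\[
U_{kl}=\lfloor\pi_{kl}(H_1X_1+H_2X_2)\rfloor .
\]

First let $k,l\ge3$ and $S=[K]\setminus\{1,2,k,l\}$. By \eqref{chain}, $H(W_S,V|Y)\le(C-6)d+4d$. Since $[H_k,H_l]$ is injective, $(Y,W_S,W_1,W_2)$ determines $W$. Hence $H(W_1,W_2|V,W_S)\ge d-\eta$. The variable $U_{kl}$ is a function of $(W_1,W_2)$, and it is determined by $(Y,W_S)$. Therefore
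\begin{equation}\label{far}
H(U_{kl}|V)\le I(W_1,W_2;W_S|V)\le y-d+\eta .
\end{equation}

Next let $l\ge3$ and $S=[K]\setminus\{1,2,l\}$. Now $H(W_S,V_2|Y)\le(C-3)d+d$, and $U_{1l}$ is a function of $W_2$. The same argument gives
\begin{equation}\label{near}
H(U_{1l}|V)\le H(U_{1l}|V_2)\le y_2-d+\eta\le\eta .
\end{equation}
By symmetry, $H(U_{2l}|V)\le\eta$.

Suppose that
\begin{equation}\label{cover}
y\le a+w\sum_{\{k,l\}\ne\{1,2\}}H(U_{kl}|V),\qquad w\tbinom{K-2}2\ge1 .
\end{equation}
Substituting \eqref{far} and \eqref{near}, and using $y\le d$, we obtain
\begin{equation}\label{key}
d\le a+w(C-1)\eta .
\end{equation}
By Lemma~\ref{geometry}, the restrictions of the $C-1$ maps $\pi_{kl}$ to $\E_1+\E_2\cong\CC^{2M}$ are generic. We now obtain the three bounds.

If $\epsilon\le\frac2{C-1}$, these restrictions have joint rank $(C-1)e$. So \eqref{cover} holds with $w=1$ and $a=2M-(C-1)e$. Then \eqref{key} reads $Cd\le2M$, that is, $\ds\le4M$.

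If $\epsilon_0\le\epsilon\le\frac1{K-2}$, then
\begin{equation}\label{wild}
4M^2+(C-1)e^2\le2(C-1)Me .
\end{equation}
Lemmas~\ref{stable} and \ref{BL} in Appendix A give \eqref{cover} with $a=0$ and $w=\frac{2M}{(C-1)e}$; here $w\binom{K-2}2\ge2$. Thus $\eta\ge\frac{ed}{2M}$, or $(C+\frac N{2M})d\le N$. This is the first arc.

Finally, the maps $\pi_{1l}H_2$, $l\ge3$, have a common nullspace of dimension $g$. So $y_2\le g+\sum_lH(U_{1l}|V_2)$, and \eqref{near} gives $d\le g+(K-2)\eta$. Since $(K-2)N+g=(2K-3)M$, this is the third bound.

\subsubsection{Case (b)}
Write the stacked input as $\Xi\xi$ plus a linear function of $\sum_kH_kX_k$. Then $H(W|Y)=H(\lfloor\xi\rfloor|Y)$.

The $C$ maps $[\Xi_i;\Xi_j]:\CC^m\to\CC^{2M}$ have generic nullspaces $\A_{ij}$. For $\epsilon\ge\epsilon_0$ we have $(C-2)e\ge2M$, and together with \eqref{wild} this gives $m^2+4CM^2\le2CmM$. Lemmas~\ref{stable} and \ref{BL}, with \eqref{chain}, now yield
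\[
2Cd-N\le\frac m{2MC}\sum_{i<j}H(W_i,W_j|Y)\le\frac m{2M}(2K-3)d .
\]
Substituting $m=KM-N$ gives the second arc.

For the last bound, condition on $(Y,W_1)$. The undetermined part of $\xi$ lies in the nullspace of $\Xi_1$, which we write as $\mathcal L\oplus\bigoplus_{j\ge2}\A_{1j}$. The signal $X_j$ determines all components of this sum except the one in $\A_{1j}$. Each component is thus covered by at least $K-2$ users, and Shearer's inequality gives
\[
(K-2)H(W|Y,W_1)\le\sum_{j\ge2}H(W_j|Y,W_1)\le(K-1)(K-2)d .
\]
Hence $2Cd-N\le2(K-1)d$, that is, $\ds\le KN/(K-2)$.

\subsection{Proof of Achievability}
We embed $\FF$ in $\CC$ by evaluating at a generic channel with algebraically independent entries. All the subspaces above are defined over $\FF$. Every generic choice below is the nonvanishing of a determinant, so it can be made over $\FF$.

\subsubsection{Case (a), assuming (Pa)}
A \emph{unit} has a symbol vector in $\FF^M$ for each ordered pair $(i,j)$. User $i$ holds the copy $s_{ij}$, and user $j$ holds the copy $s'_{ij}$. Each unit gets one slot, in which user $i$ sends $\sum_js_{ij}$. The relay receives $Y_0=\sum_{i\ne j}H_is_{ij}$.

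Given linear maps $\phi_i:\FF^M\to\G_i$, let $\partial$ be the derivation of $\FF$ with $\partial H_i\equiv\phi_i$ modulo $\E_i$ for all $i$. It exists because every class modulo $\E_i$ has a unique representative with zero top block. For each $j\ne i$ we can write
\[
\partial H_i=H_i\alpha_{ij}+H_j\beta_{ij},\qquad H_j\beta_{ij}=\iota_{ij}\phi_i .
\]
If user $i$ sends $\sum_j(\partial s_{ij}+\alpha_{ij}s_{ij}+\beta_{ji}s'_{ji})$, then the relay receives
\begin{equation}\label{slota}
\partial Y_0+\sum_{i\ne j}\iota_{ij}\phi_i(s'_{ij}-s_{ij}).
\end{equation}

As $(\phi_i)$ varies, the sum in \eqref{slota} ranges over a linear space of maps from $\bigoplus_i\CC^M\otimes\CC^{[K]\setminus i}$ to $\CC^N$. For a subspace $\mathcal U'$ of the domain, let the $\Lambda_i$ be minimal with $\mathcal U'\subset\bigoplus_i\CC^M\otimes\Lambda_i$. The images of $\mathcal U'$ span $\sum_i\iota_i(\Lambda_i)$, which by (Pa) has dimension at least $\frac N{2CM}\dim\mathcal U'$. So Lemma~\ref{blowup} applies.

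Take $\ell N$ units and $2CM\ell$ further slots. In each further slot, superpose the above signals of all units, with a separate generic $(\phi_i)$ for each unit and slot. If all received signals vanish, then every $Y_0$ and its derivatives vanish, and Lemma~\ref{blowup} gives $s'=s$. By Lemma~\ref{transfer},
\begin{equation}\label{acha}
\ds\ge\frac{4CMN}{2CM+N}.
\end{equation}

\subsubsection{Case (b), assuming (Pb)}
Take a sufficiently divisible integer $p$, and put $T_0=(2K-3)p/M$ and $T_1=Kp/N$. Choose generic rows $\psi_i^{bu}\in\hE_i$ and columns $\theta_i^{vb}\in\FF^M$, for $b\in[p]$, $u\in[T_0]$ and $v\in[T_1]$. For vectors $r^u\in\FF^m$, consider
\[
X_i^u=\Xi_ir^u,\qquad \gamma_i^b=\sum_u\psi_i^{bu}r^u,\qquad \sigma_{ij}^b=\sum_u(\iota_{ij}\psi_i^{bu})r^u .
\]
Since $\iota_{ij}\psi\in\E_j$ and $\iota_{ij}\psi-\psi\in\E_i$, there are square matrices $\Theta_i$, independent of $r$, with
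\[
(\sigma_{ij},\sigma_{ji})_{j\ne i}=\Theta_i(X_i,\gamma_i).
\]
Subtracting one $\sigma_{ij}$ from the other $\sigma_{ij'}$ eliminates $\gamma_i$. What remains is the transpose of a generic block array over the space of maps
\[
(\lambda,t)\mapsto\sum_j\lambda_j\iota_{ij}\psi_i+\sum_jt_j\iota_{ji}\psi_j\in\E_i,\qquad \textstyle\sum_j\lambda_j=0 .
\]
By (Pb) and Lemma~\ref{blowup}, every $\Theta_i$ is invertible.

We take the $2Cp$ quantities $\sigma_{ij}^b$ as the symbols. User $i$ applies $\Theta_i^{-1}$ to its own copies and obtains $(X_i,\tilde\gamma_i)$. It sends $X_i^u$ in the first $T_0$ slots.

For each $(u,v)$, let $\phi_i=\sum_b\theta_i^{vb}\psi_i^{bu}$. Choose $Q=[Q_1,\dots,Q_K]$ with $Q\Xi=-\sum_iH_i\phi_i$, and let $a_i^{uv}$ be the top block of $Q_i$. Define a derivation by $\partial^{uv}H_i=Q_i-H_ia_i^{uv}$. If $X_i^u=\Xi_ir^u$ for all $i$, then differentiating $\sum_iH_iX_i^u=0$ gives
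\begin{equation}\label{slotb}
\sum_iH_i(\partial^{uv}-a_i^{uv})X_i^u=\sum_iH_i\phi_ir^u .
\end{equation}
In slot $T_0+v$, user $i$ sends
\[
\sum_u(\partial^{uv}-a_i^{uv})X_i^u-\sum_b\theta_i^{vb}\tilde\gamma_i^b .
\]

Suppose all received signals vanish. The first $T_0$ slots give $X_i^u=\Xi_ir^u$ for some $r^u$. By \eqref{slotb}, the other slots give
\[
\sum_{i,b}H_i\theta_i^{vb}(\gamma_i^b-\tilde\gamma_i^b)=0\quad\text{for all }v .
\]
Any $k$ users span at least $kN/K$ relay dimensions, so Lemma~\ref{blowup} gives $\tilde\gamma=\gamma$. Both copies of each symbol therefore equal $\sigma_{ij}^b$. By Lemma~\ref{transfer},
\begin{equation}\label{achb}
\ds\ge\frac{4Cp}{T_0+T_1}=\frac{4CMN}{KM+(2K-3)N}.
\end{equation}

\subsubsection{Completion of the proof}
Part (i) follows from \eqref{acha}, \eqref{achb} and Lemma~\ref{explicit}.

Properties (Pa) and (Pb) are open among regular tuples, because Grassmannians are complete. They are also preserved by direct sums. Hence the pairs $(M,e)$ for which either property holds generically are closed under addition.

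Lemma~\ref{corner} provides such a pair $(M_c,e_c)$ at the right endpoint of each arc. Given a smaller ratio $\epsilon$, subtract $\lfloor e/e_c\rfloor$ copies of $(M_c,e_c)$ from $(M,e)$. The remainder $(M',e')$ has $e'<e_c$ and $M'\ge M(1-\epsilon M_c/e_c)$. For large $M$, Lemma~\ref{explicit} applies to it. This proves (ii), and it proves (iii) on the arcs.

For $\epsilon\ge\epsilon_a$ in Case (a), scale $M$ to a multiple of $M_c$ and disable relay antennas down to the endpoint of the arc. For $\epsilon\ge\epsilon_b$ in Case (b), scale $N$ and disable user antennas instead. In both cases the endpoint value equals $d^*$. The value $4M$ is achievable for $\frac NM\ge2+\frac2C$ by \cite{LT}. This completes the proof of Theorem~\ref{main}.

\section{Achievable DoF for a General Antenna Ratio}

\subsection{Main Result}
\begin{theorem}\label{general}
Let $K\ge5$ and $2M<N<(K-2)M$. Put $\nu=N-M$ and $S=\lfloor KM(N+(K-3)M)/2\rfloor$. Then
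\[
\ds\ \ge\ \frac{2NS}{S+\nu^2}\ \ge\ \frac{14}{15}\cdot\frac{2K-2}{2K-1}\,\ds .
\]
\end{theorem}

\subsection{Proof of Theorem \ref{general}}

\subsubsection{A graph on the antennas}
Label the user antennas by $\mathbb Z_{KM}$, with residue classes modulo $K$ as users. Draw arcs $\alpha\to\alpha+r$ for the $2M$ steps $r\equiv\pm2\pmod K$. Do the same for $\lfloor(N-2M)/2\rfloor$ further pairs of distinct steps $\pm r$, with $r\not\equiv0,\pm2\pmod K$ and $r\ne\pm1$. There are enough of these because $N-2M\le(K-3)M-2$.

If $N$ is odd, add alternate edges of the cycle $\alpha,\alpha+1,\dots$ in both directions. If one antenna $\alpha$ is left over, add the single arc $\alpha\to\alpha+1$.

Every antenna now has $N$ out-neighbors, which include all antennas of one user. Their columns in $H$ are therefore independent. Exactly $p=CM^2-\lceil KMN/2\rceil$ pairs of antennas of different users are not joined by an arc.

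\subsubsection{Symbols}
Signals are arrays indexed by $n_1,\dots,n_K\in[\nu]$, or by some of these indices. Let $\alpha$ be antenna $a$ of user $k$, and define
\[
D_\alpha X=\sum_{n_k}\frac{\partial X(n_k)}{\partial A_k[n_k,a]} .
\]
For an array of $M$-vectors, let $\pi_\alpha X\in\FF^\nu$ list the $a$-th entries as $n_k$ varies. Both operations remove the index $n_k$. With $\jmath v=[0;v]\in\FF^N$, we have
\begin{equation}\label{leibniz}
D_\alpha(H_iX)=H_iD_\alpha X+\delta_{ik}\,\jmath\pi_\alpha X .
\end{equation}

Take antennas $\alpha,\gamma$ of users $k<j$, and fix the other $K-2$ indices. We define $u_{\alpha\gamma},u_{\gamma\alpha}\in\FF^\nu$ as follows.
\begin{itemize}
\item If the antennas are joined, $u_{\alpha\gamma}$ consists of $\nu$ symbols when $\alpha\to\gamma$ is an arc, and is zero otherwise. The same rule defines $u_{\gamma\alpha}$.
\item If they are not joined, the $N$ symbols are $u_{\gamma\alpha}$ and $w\in\FF^M$. Then $u_{\alpha\gamma}$ is defined by $\jmath(u_{\alpha\gamma}+u_{\gamma\alpha})=(H_j-H_k)w$.
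\end{itemize}
For an antenna $\alpha$ and any other user $j$, define an array $\sigma_{\alpha j}$ of $M$-vectors by $\pi_\gamma\sigma_{\alpha j}=u_{\alpha\gamma}$ for all antennas $\gamma$ of $j$. Below, each user evaluates every expression on its own copies.

\subsubsection{Slots}
In the first group of slots, user $k$ sends the array $X_k$ defined by
\[
\jmath\pi_\alpha X_k=\sum_{j\ne k}(H_j-H_k)\sigma_{\alpha j}\quad\text{for all its antennas }\alpha .
\]
Let $Y^0$ be the received array.

The second group has one array for each antenna $\alpha$, say of user $k$. User $j\ne k$ sends $X_j^\alpha=D_\alpha X_j+\sigma_{\alpha j}$, and user $k$ sends $X_k^\alpha=D_\alpha X_k-\sum_j\sigma_{\alpha j}$. By \eqref{leibniz}, the relay receives
\begin{equation}\label{second}
Y^\alpha=D_\alpha Y^0+\sum_{j\ne k}H_j\,\Delta\sigma_{\alpha j},
\end{equation}
where $\Delta$ denotes the copy of user $j$ minus the copy of user $k$.

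The third group has one array for each unjoined pair $\alpha,\gamma$, of users $k<j$. By \eqref{leibniz} and the definition of $w$,
\begin{equation}\label{third}
\jmath\pi_\gamma X_j^\alpha=\sum_{l\ne j}(H_l-H_j)D_\alpha\sigma_{\gamma l}+(H_j-H_k)w .
\end{equation}
User $i$ sends $D_\gamma X_i^\alpha$ plus the coefficient of $H_i$ on the right side of \eqref{third}. The relay receives
\begin{equation}\label{thirdY}
D_\gamma Y^\alpha+\sum_{l\ne j}H_lD_\alpha\Delta\sigma_{\gamma l}-H_k\Delta w,
\end{equation}
where now it is the copy of user $j$ that is subtracted.

\subsubsection{Decodability}
Suppose all received arrays vanish. Applying $D_\alpha$ to \eqref{second} for the antenna $\gamma$ gives
\[
\sum_{l\ne j}H_lD_\alpha\Delta\sigma_{\gamma l}=-\jmath\Delta u_{\gamma\alpha}.
\]
Then \eqref{thirdY} gives $\jmath\Delta u_{\gamma\alpha}+H_k\Delta w=0$, so $\Delta w=0$ and $\Delta u_{\gamma\alpha}=0$. The copies thus agree on all unjoined pairs. Each equation \eqref{second} is left with $N$ unknowns, which multiply independent columns of $H$. Hence these unknowns vanish too.

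In multiples of $\nu^{K-2}$, there are $N(KM\nu+p)=NS$ symbols and $\nu^2+KM\nu+p=\nu^2+S$ slots. Lemma~\ref{transfer} gives the first inequality of the theorem.

\subsubsection{Comparison with the outer bound}
Let $\beta=N/M$, $P=2C$ and $d_0=2PN/(P+\beta(\beta-1))$. Put $x=(\beta-1)/(K-1)<1$. Since $N\ge2M+1$, we have $2S\ge(K-1)^2M^2(1+x)$. Also $\beta(\beta-1)\ge Px^2$. Therefore
\[
\frac{2NS}{(S+\nu^2)d_0}\ge\frac{1+x^2}{1+2x^2/(1+x)}\ge\frac{14}{15}.
\]
The last step follows from
\[
(1+15x^2)(1+x)-28x^2=(15x+3)\big(x-\tfrac8{15}\big)^2+\tfrac{11-5x}{75}>0 .
\]

Now apply \eqref{LTbound} with $t=\lfloor\beta\rfloor$ and with $t+1$. Relative to $d_0$, the first bound increases with $\beta$ and the second decreases. They cross at $\beta=t+\theta$, where $\theta=\frac{P-t^2-t}{P+t^2+t}$. Hence
\[
\frac{\ds}{d_0}-1\le\frac{2t\theta}{P+t^2-t}\le\frac{2t(P-t^2)}{(P+t^2)^2}\le\frac1{2\sqrt P}\le\frac1{2K-2}.
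\]
This gives the second inequality.

\section{Conclusion}
We determined the DoF capacity of the MIMO mRC on new intervals of antenna ratios for every $K\ge5$. The results show that the earlier outer bound is not tight, and that no bound with finitely many linear pieces can be.

A complete characterization remains open. Theorem~\ref{main} leaves out the middle range, the window $\frac2{C-1}<\epsilon<\epsilon_0$ in Case (a), and the window $0<\epsilon<\epsilon_0$ in Case (b). It also does not prove equality for every unscaled pair $(M,N)$. For these cases we have only bounds, such as Theorem~\ref{general}. Like other real alignment schemes, ours require exact channel knowledge.

\appendices
\section{Some Useful Lemmas}
We repeatedly use the following \emph{symmetry argument}. A supermodular function of subspaces has a unique largest maximizer. This maximizer is invariant under every symmetry of the function. For generic data, its dimensions are constant, and hence are unchanged when the data are relabeled.

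\begin{lemma}\label{blowup}
Let $\mathcal B$ be a linear space of maps $\CC^u\to\CC^v$ with $\dim\mathcal B\mathcal U'\ge\frac vu\dim\mathcal U'$ for every subspace $\mathcal U'$. Then, for some $\ell$ and all its multiples, a generic $\ell u\times\ell v$ block array with entries in $\mathcal B$ is invertible.
\end{lemma}
\begin{proof}
The $u\times v$ block arrays form a space of square matrices that maps no subspace into a subspace of smaller dimension. Any such space has a tensor blow-up that contains an invertible matrix; see \cite[Section 1]{IQS}.
\end{proof}

\begin{lemma}\label{stable}
Let $\pi_1,\dots,\pi_s$ be generic $p\times m$ matrices with $m^2+sp^2\le smp$. Then $\sum_j\dim\pi_jL\ge\frac{sp}m\dim L$ for every subspace $L$.
\end{lemma}
\begin{proof}
We use the dimension count of \cite{Schofield}. If the claim fails, the symmetry argument gives a subspace $L$ of dimension $xm$ whose images all have dimension $yp$, with $y<x$. The choice of $L$ and its images has
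\[
m^2x(1-x)+sp^2y(1-y)<(m^2+sp^2)x(1-y)
\]
parameters. Each choice imposes $smp\,x(1-y)$ linear conditions on the $\pi_j$. So generic matrices admit no such $L$.
\end{proof}

\begin{lemma}\label{BL}
Suppose that surjective maps $\pi_j$ satisfy the conclusion of Lemma~\ref{stable}. For any sequence $U$ of $n$ random vectors in $\CC^m$ with finite power, and any random variable $V$,
\[
H(\lfloor U\rfloor|V)\le\frac m{sp}\sum_jH(\lfloor\pi_jU\rfloor|V)+O(n),
\]
where the implied constant depends only on the $\pi_j$.
\end{lemma}
\begin{proof}
The dimension condition also holds for real subspaces, since the largest maximal violator would be invariant under multiplication by $\sqrt{-1}$. The Brascamp--Lieb constant is therefore finite \cite{BCCT}. Its entropy form \cite{CCE} states that, for a single random vector,
\[
h(\tilde U)\le\frac m{sp}\sum_jh(\pi_j\tilde U)+O(1).
\]
The chain rule extends this to sequences, conditioned on $V$, with error $O(n)$.

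Let $\tilde U$ be $\lfloor U\rfloor$ plus independent noise that is uniform on the unit cube. Then $h(\tilde U|V)=H(\lfloor U\rfloor|V)$. Since $\pi_j\tilde U-\lfloor\pi_jU\rfloor$ has bounded entries, $h(\pi_j\tilde U|V)\le H(\lfloor\pi_jU\rfloor|V)+O(n)$.
\end{proof}

\begin{lemma}\label{explicit}
If $M\ge(K+2)e+2$ and $M\ge K-1$, then a generic tuple satisfies (Pa) and (Pb).
\end{lemma}
\begin{proof}
The hypothesis gives $g\ge4e+2$, and hence $g\ge1+\frac m{K-1}$. We first show that every balanced $\Lambda$ of dimension $\ell\ge1$ satisfies
\begin{equation}\label{expand}
r:=\dim\iota_i(\Lambda)\ge\frac{M(\ell+1)}{K-1}.
\end{equation}
Fix $\E_i$ and the images of the $\E_j$ modulo $\E_i$. Each $\E_j$ is then the graph of an arbitrary linear map into $\E_i$. So the differences of the $\iota_{ij}$ form $K-2$ generic $M\times g$ matrices. Counting parameters as in Lemma~\ref{stable} gives
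\[
(g\ell-r)(M-r)\le\ell(K-2-\ell).
\]
If \eqref{expand} failed, we would have $g\ell-r>\ell$ and $M-r>K-2-\ell$, a contradiction.

Suppose (Pa) fails, and let $\Omega=\sum_i\iota_i(\Lambda_i)$ for the largest maximal violator. By the symmetry argument, all $\Lambda_i$ have the same dimension $\lambda$. Their largest balanced subspaces also have a common dimension $\ell\ge\lambda-1$.

If $\ell=0$, then $\lambda=1$ and $\dim\Omega\ge g\ge\frac m{K-1}$. If $\ell\ge1$, then \eqref{expand} gives $\dim(\Omega\cap\E_i)\ge\frac{M\lambda}{K-1}$ for all $i$. Lemma~\ref{stable} applies to the quotient maps by the $\E_i$, because $m^2\le KM(m-M)$. It gives $\sum_i\dim(\Omega\cap\E_i)\le\frac{KM}m\dim\Omega$. In both cases $\dim\Omega\ge\frac{m\lambda}{K-1}$, so (Pa) holds after all.

For (Pb), the symmetry argument leaves only $J=\emptyset$ and $J=[K]\setminus i$. The first case follows from \eqref{expand}. For the second, we show that $\sum_j\iota_{ji}\G_j=\E_i$.

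By the construction in Lemma~\ref{geometry}, the $\A_{jl}$ with $j,l\ne i$ restrict to generic subspaces of $\E_i^*$. The space $\iota_{ji}\G_j$ is the annihilator of $\sum_l\A_{jl}$. So it suffices to find one configuration in which these sums are direct and have zero intersection.

Label the other users by $0,\dots,K-2$, and color the edge $jl$ by $j+l$ modulo $K$. Each color class is a matching, and at most one is perfect. Splitting that class gives at most $K+1$ matchings, each of which misses a vertex. Assign $e$ coordinates of $\E_i^*$ to each color, and let $\A_{jl}$ be spanned by the coordinates of its color. This configuration has the required properties.
\end{proof}

\begin{lemma}\label{corner}
Property (Pa) holds generically for some $(M,e)$ with $e/M=\epsilon_a$. Property (Pb) holds generically for some $(M,e)$ with $e/M=\epsilon_b$.
\end{lemma}
\begin{proof}
At $\epsilon_a$ we have $2Cg=m$. By \eqref{Dij}, it suffices that the $C$ spaces $\hE_i\cap\hE_j$ span the whole space, since their sum is then direct. The annihilator of $\hE_i\cap\hE_j$ is the sum of the $\A_f$ over the edges $f$ of the complete graph that meet $\{i,j\}$.

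Let $B$ be the space of functions on the edges modulo constants. Let $B_f$ be spanned by the indicators of the $2K-3$ edges that meet $f$. A nonzero functional in all the annihilators would give a nonzero element in the kernel of the square map
\begin{equation}\label{square}
\bigoplus_f\A_f\otimes B_f\longrightarrow(\CC^m)^*\otimes B .
\end{equation}
This map is a generic block array over the space of maps $(b_f)\mapsto\sum_ft_fb_f$. By Lemma~\ref{blowup}, it is invertible for suitable $(M,e)$, provided that
\[
\frac1C\sum_f\dim(B'\cap B_f)\le\frac{2K-3}{C-1}\dim B'\quad\text{for all }B'\subset B .
\]

By the symmetry argument, we may take $B'$ invariant under permutations of the users. The space $B$ is the sum of two nonisomorphic irreducible representations:
\begin{itemize}
\item The functions $ij\mapsto a_i+a_j$ form a space of dimension $K-1$, which meets $B_f$ in dimension $2$.
\item The functions with equal sums at all vertices form a space of dimension $C-K$, which meets $B_f$ in dimension $K-2$.
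\end{itemize}
The two required inequalities reduce to $K^2-4K+5\ge0$ and $(K-1)^2(K-4)\ge0$, and both hold.

At $\epsilon_b$ we have $(2K-3)g=M$. By \eqref{Dij}, it suffices that the $K-1$ spaces $\hE_i\cap\hE_j$ span $\hE_i$ for each $i$. In $\hE_i^*$ their annihilators are the sums $\sum_{l\ne i,j}\A_{jl}$ of generic subspaces. Repeat the argument with $\hE_i^*$ in place of $(\CC^m)^*$. Now $B$ is $\CC^{[K]\setminus i}$ modulo constants, and $B_{jl}$ is spanned by the indicators of $j$ and $l$. The map \eqref{square} is again square. Since $B$ is irreducible, the hypothesis of Lemma~\ref{blowup} holds.
\end{proof}

\section{Proof of Lemma \ref{transfer}}
Let $\mathcal M_n$ be the set of monomials in the entries of the $A_k$ with all exponents below $n$. Restrict each symbol to be a fixed polynomial times an integer combination of $\mathcal M_n$. Choose the fixed polynomial to clear all denominators. Then the $X_k$ are integer combinations of $\mathcal M_{n+b}$, where $b$ does not depend on $n$.

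In terms of coefficient vectors, user $k$ maps its data $v_k$ to $\mathbf U_kv_k$, and the relay polynomials are $\sum_k\mathbf H_k\mathbf U_kv_k$. Here $\mathbf U_k$ and $\mathbf H_k$ are integer matrices. Let $q=\sum_k\mathbf D_kv_k$ list the differences between the two copies. Decodability gives a rational matrix $\Phi$ with
\[
\Phi\mathbf H_k\mathbf U_k=\mathbf D_k\quad\text{for all }k .
\]
This identity also holds modulo every large prime $p$. We take the data modulo $p$.

Put $\lambda=|\mathcal M_{n+b+2}|$. By \cite[Theorem 1.1]{Kleinbock}, for almost every complex point there is $c>0$ with the following property. Every nonzero integer combination of $\mathcal M_{n+b+2}$ with coefficients bounded by $h$ has modulus at least $ch^{-\lambda/2}$ at that point.

\emph{Uplink.} User $k$ reduces $\mathbf U_kv_k$ modulo $p$, evaluates the polynomials at the actual channel, and scales them by $p^{\lambda/2+1}$. Each relay antenna sees a constellation with minimum distance at least a constant times $p$. The relay recovers the coefficients and applies $\Phi$ to obtain $q$ modulo $p$.

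\emph{Downlink.} Each user transforms its output so that $G_k^T=[I_M;A'_k]$. The relay computes $z=\Phi^Tq$ modulo $p$. On each antenna and in each slot, it sends
\[
\sum_az[a]\,(A')^{(n+b)\mathbf 1-a}
\]
with the same scaling, where $a$ runs over the exponents of $\mathcal M_{n+b+1}$. User $k$ decodes the received polynomials in the same way.

Reversing the exponents transposes multiplication by a variable. So, for $a$ an exponent of $\mathcal M_{n+b}$, the received coefficient of $(A')^{(n+b)\mathbf 1-a}$ is $(\mathbf H_k^Tz)[a]$. User $k$ then computes $\mathbf U_k^T\mathbf H_k^Tz=\mathbf D_k^Tq$. Up to sign, this lists the differences for its own symbols. Removing its own copies leaves the desired data.

An error requires a noise sample of order $p$. This event does not depend on the data, and its probability tends to zero. An outer code of rate tending to one therefore gives reliable communication. The power used is $O(p^{\lambda+4})$, so the achieved DoF is
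\[
\frac{2D|\mathcal M_n|}{T(\lambda+4)},
\]
which tends to $2D/T$ as $n\to\infty$.

\end{document}
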